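# Exact susceptibility for the shear modulus anomaly of solid ⁴He

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature stiffening of solid ⁴He has been attributed to a glass, to dislocations pinned by ³He, and to dislocations that drag ³He as a uniform viscous medium. We solve the model of a dislocation carrying discrete, randomly placed impurities, for any density, any distribution of drag coefficients and any frequency. Sum rules, valid also when impurities bind and unbind, show that the dissipation peak falls as $1/\omega$ at high frequency and that the crossover temperature saturates without a phase transition. We also classify the master curves of the model. They form a one-parameter family between pinning and uniform drag. Its glassy members have a low-frequency loss exponent $\alpha<1$ and a high-frequency exponent $2\alpha/(1+\alpha)$.

---

The torsional oscillator anomaly of solid ⁴He [1] led to the discovery that its shear modulus rises on cooling below about 200 mK [2]. The stiffening is now attributed to dislocations that lose their mobility as ³He binds to them [3].

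Su, Graf and Balatsky [4] described the effect by a Cole-Cole glass susceptibility with a fitted relaxation time $\tau(T)$. They predicted that the modulus change and the height of the dissipation peak do not depend on frequency, and that all data collapse as a function of $\omega\tau$. They also proposed the low-frequency limit of the crossover temperature $T_X$ as a test for a phase transition.

Later work made the description more microscopic. Syshchenko *et al.* [5] used a distribution of activation energies. Iwasa and Kang *et al.* [6] treated ³He atoms as rigid pins. Haziot *et al.* [7] showed that the atoms move with a slow dislocation. The most complete theory, by Fefferman *et al.* [8], replaces them by a uniform drag and averages a Debye response over segment lengths and binding energies. Uniform drag requires many impurities per segment, yet we estimate below that a segment carries only a few at the kilohertz crossover. The older theory of discrete dragging defects [9] relies on equal spacing or on a rigid-rod approximation.

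In this Letter we keep the impurities discrete and random, and we make no continuum or single-mode approximation. We find:

1. The averaged susceptibility follows exactly from two linear ordinary differential equations.
2. The modulus change is independent of frequency, but the peak height is not.
3. $T_X$ follows an Arrhenius law at low frequency and saturates at high frequency. We bound the crossover at all frequencies.
4. Collapse in $\omega\tau$ holds exactly when the drag has a stable law. This determines the function that replaces the Cole-Cole form.

*Model –* A segment of length $L$ is fixed at two network nodes. Its displacement obeys the overdamped Granato-Lücke equation [10]

$$
m(dx)\,\partial_t\xi=(C\,\partial_x^2\xi+b\sigma)\,dx,\qquad m=B\,dx+\sum_i\gamma_i\,\delta_{x_i}. \tag{1}
$$

Here $C$ is the line tension, $b$ the Burgers vector, $\sigma$ the stress and $B$ a uniform drag. We set $C=1$. The impurity at $x_i$ has drag coefficient $\gamma_i$. The pairs $(x_i,\gamma_i)$ form a Poisson process of intensity $dx\,\Pi(d\gamma)$, with $\int\min(1,\gamma)\,\Pi(d\gamma)<\infty$. They are frozen unless stated otherwise. All properties of the drag enter through

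$$
\Phi(\lambda)=B\lambda+\int(1-e^{-\gamma\lambda})\,\Pi(d\gamma). \tag{2}
$$

For $\sigma\propto e^{st}$ with $s=-i\omega$, write $\xi=b\sigma u$, so that $-u''+s\,m\,u=1$. The static shape $u_0=x(L-x)/2$ has area $L^3/12$. Adding the dislocation strain to the elastic strain gives

$$
\mu=\frac{\mu_0}{1+g\chi},\qquad \chi(s)=\frac{12}{\langle L^3\rangle}\Big\langle\int_0^L u\,dx\Big\rangle, \tag{3}
$$

where $g$ is the static ratio of the two strains. Brackets average over impurities and lengths, and we assume $\langle L^5\rangle<\infty$. For $g\ll1$, $\chi=\chi'+i\chi''$ plays the role of the glass susceptibility of Ref. [4]. The dissipation $Q^{-1}=g\chi''/(1+g\chi')$ lies between $g\chi''/(1+g)$ and $g\chi''$.

We use two representations of $\chi$. The Green function $G(x,y)=x_<(L-x_>)/L$ is a positive operator on $L^2(m)$, with eigenpairs $(\tau_k,e_k)$. Solving $u=u_0-sG(mu)$ gives

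$$
\int u\,dx=\frac{L^3}{12}-\sum_k \frac{s\,(u_0,e_k)_m^2}{1+s\tau_k}.
$$

This is nonnegative for $s>0$, and therefore

$$
\chi(s)=\int_{[0,\infty)}\frac{W(d\tau)}{1+s\tau} \tag{4}
$$

for a probability measure $W$. A nonzero loss of this form vanishes no faster than $\omega$ as $\omega\to0$. The exponents $1.35$ and $1.45$ fitted in Ref. [4] thus cannot describe a distribution of Debye relaxors.

Next, take a Brownian path with generator $\partial_x^2$, started at $x$, with exit time $\zeta$ and local time $\ell(y)$ at time $t$. For $\mathrm{Re}\,s\ge0$ the Feynman-Kac formula reads $u(x)=E_x\int_0^\zeta e^{-s\int\ell\,dm}dt$. The Poisson average gives

$$
\chi(s)=\mathbb E\exp\Big[-\int\Phi\big(s\ell(y)\big)\,dy\Big]. \tag{5}
$$

Here $\mathbb E=12\langle\int dx\,E_x\int_0^\zeta dt\,(\cdot)\rangle/\langle L^3\rangle$ is a probability average, and $y$ integrals run over $\ell(y)>0$. A similar mapping was used for random friction in Ref. [11].

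At $s=1$, a single impurity at $y$ reduces the area by $\gamma u_0(y)^2/[1+\gamma G(y,y)]$. Comparison with the Feynman-Kac formula shows that positive values of $\ell(y)$ are exponentially distributed with mean $G(y,y)$ and total weight $u_0(y)^2/G(y,y)$. Integrating over $y$ gives, for $0\le\mathrm{Re}\,p\le1$,

$$
a_p\equiv\mathbb E\int\ell^{\,p}dy=\frac{3\,\Gamma(1+p)\,\Gamma(2+p)^2}{\Gamma(4+2p)}\,\frac{\langle L^{4+p}\rangle}{\langle L^3\rangle}. \tag{6}
$$

*Results –* **(1) Exact susceptibility.** *Let the lengths be exponentially distributed with mean $1/\kappa$. Let $\mathrm{Re}\,s\ge0$ and $V(\lambda)=\kappa+\Phi(s\lambda)$. The equations*

$$
\lambda F''=VF,\quad F(0)=1,\qquad -(\lambda A')'+VA=F \tag{7}
$$

*have unique bounded solutions on $\lambda>0$, and*

$$
\chi(s)=4\kappa^2\int_0^\infty A(\lambda)F(\lambda)\,d\lambda. \tag{8}
$$

This covers every length distribution. If $j(L)$ is the mean area of a segment of length $L$, then Eq. (8) equals $2\kappa^4\int_0^\infty e^{-\kappa L}j(L)\,dL$. Laplace inversion in $\kappa$ gives $j$.

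The derivation uses the Riccati method for one-dimensional disorder [12], which is known to give the equation for $F$. The swept area requires the second equation.

Place nodes on an infinite line with Poisson density $\kappa$. The distances from the origin to its two neighboring nodes are independent and exponential. Hence

$$
\langle u(0)\rangle=\kappa^2\int_0^\infty e^{-\kappa L}j(L)\,dL=\frac{\chi}{2\kappa^2}.
$$

Starting from either node, solve $\varphi''=s\,m\,\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$. At distance $r$ from the node define $z=\varphi'(r)/\varphi(r)$ and $a=\int_0^r\varphi\,dx/\varphi(r)$. Then

$$
dz=-z^2dr+s\,m(dr),\qquad da=(1-za)\,dr. \tag{9}
$$

Since $|\varphi|^2$ is convex and increasing, $|a|\le r$. Integration by parts and the Cauchy-Schwarz inequality give $\mathrm{Re}\,z\ge1/r$.

Matching the two solutions at the origin gives $u(0)=(a_++a_-)/(z_++z_-)$. Write the denominator as $\int_0^\infty e^{-\lambda(z_++z_-)}d\lambda$. The two sides are independent, so $\langle u(0)\rangle=2\int AF\,d\lambda$, where $F=\langle e^{-\lambda z}\rangle$ and $A=\langle ae^{-\lambda z}\rangle$. This is Eq. (8).

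Let $f$ and $h$ be the same averages at fixed $r$. For $s>0$, Eq. (9) gives

$$
\partial_rf=\lambda\partial_\lambda^2f-\Phi(s\lambda)f,\qquad
\partial_rh=\partial_\lambda(\lambda\partial_\lambda h)-\Phi(s\lambda)h+f. \tag{10}
$$

Both functions vanish as $r\to0$. Integration against $\kappa e^{-\kappa r}dr$ yields Eq. (7). The functions $F$ and $A$ are bounded, analytic for $\mathrm{Re}\,s>0$ and continuous up to the imaginary axis. The weak form of Eq. (7), and hence the equation itself, therefore holds for all $\mathrm{Re}\,s\ge0$.

For uniqueness, let $d$ be the difference of two bounded solutions, and note that $\mathrm{Re}\,V>0$. In the first equation $|d|^2$ is bounded, convex and zero at the origin, so it vanishes. In the second, $(\lambda(|d|^2)')'\ge2\,\mathrm{Re}V\,|d|^2$. Thus $|d|^2$ is bounded and convex in $\ln\lambda$, hence constant, hence zero.

**(2) Sum rules and peak height.** Now take $B=0$ and a finite line density $\rho=\rho_0e^{E_B/T}$ of impurities, with $\langle\gamma\rangle$ and $\langle\gamma^{-1}\rangle$ finite. We also allow binding and unbinding. Impurities are captured at a rate $R$ per unit length, independent of $T$ and $\sigma$, and each escapes at rate $R/\rho$. The frozen case is $R=0$.

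*For every $R\ge0$, Eq. (4) holds, and*

$$
W(\{0\})=P(\rho)\equiv\frac{\langle L^3q(\rho L)\rangle}{\langle L^3\rangle},\qquad q(N)=\frac{6\,[N-2+(N+2)e^{-N}]}{N^3}, \tag{11}
$$

$$
\int_{\tau>0}\frac{W(d\tau)}{\tau}=M_-\equiv3\rho\langle\gamma^{-1}\rangle P-R\,\frac{dP}{d\rho},\qquad
\int\tau\,W(d\tau)\le M_+\equiv\frac{\rho\langle\gamma\rangle\langle L^5\rangle}{10\langle L^3\rangle}. \tag{12}
$$

*The last relation is an equality for $R=0$.*

To derive these, remove a static stress at $t=0$. For an impurity configuration $\eta$, the line straightens at once between impurities and takes the shape $v_0=Q_\eta u_0$. Here $Q_\eta$ is the orthogonal projection, for the product $(v,w)=\int v'w'dx$, onto broken lines with vertices at the impurities. The area of any such broken line $v$ is $(u_0,v)=(v_0,v)$.

The area lost at once is $\sum_i l_i^3/12$, where the $l_i$ are the gaps. The ratio $\sum_i l_i^3/L^3$ is the probability that three uniform points lie in one gap. Their range, in units of $L$, has density $6x(1-x)$. The mean of the ratio is therefore $6\int_0^1x(1-x)e^{-\rho Lx}dx=q(\rho L)$, which gives Eq. (11).

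Between exchanges $\dot v=-Kv$, with $(Kv)(x_i)=J_i/\gamma_i$ and $J_i=v'(x_i^-)-v'(x_i^+)$. The operator $K$ is symmetric, and

$$
(v,Kv)=\sum_i J_i^2/\gamma_i,\qquad (v,K^{-1}v)=\sum_i\gamma_i\,v(x_i)^2.
$$

A capture leaves $v$ unchanged, and an escape projects it. The exchange is reversible with respect to the Poisson law. The mean shape $\bar v(\eta)$, conditioned on the present configuration, therefore obeys $\partial_t\bar v=-(K+D)\bar v$, where

$$
(D\bar v)(\eta)=\sum_{\eta'}\mathrm{rate}(\eta\to\eta')\,[\bar v(\eta)-Q_\eta\bar v(\eta')].
$$

Reversibility makes $D$ symmetric, with

$$
\langle(\bar v,D\bar v)\rangle=\frac R\rho\Big\langle\sum_i\|\bar v(\eta)-\bar v(\eta\setminus i)\|^2\Big\rangle\ge0 .
$$

The sum $K+D$ is meant in the sense of quadratic forms: one cuts off $K$ and removes the cutoff monotonically. The normalized mean area at time $t>0$ is $12\langle(v_0,e^{-t(K+D)}v_0)\rangle/\langle L^3\rangle$. The spectral theorem gives Eq. (4) and identifies $M_-$ with $12\langle(v_0,(K+D)v_0)\rangle/\langle L^3\rangle$.

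A sum over Poisson impurities averages to $\rho\int dx$ of its term, evaluated with an extra impurity inserted at $x$. We apply this three times.

- For $v_0$, the force $J_i$ is half the gap into which impurity $i$ is inserted. Hence $\langle(v_0,Kv_0)\rangle=\rho\langle\gamma^{-1}\rangle\langle\sum l_i^3\rangle/4$.
- By Pythagoras, $\|v_0(\eta)-v_0(\eta\setminus i)\|^2$ is the decrease of $\sum l_i^3/12$ caused by the insertion. Hence $\langle(v_0,Dv_0)\rangle=-R\,\partial_\rho\langle\sum l_i^3\rangle/12$.
- Since $\int u_0^2\,dx=L^5/120$, we have $\langle(v_0,K^{-1}v_0)\rangle=\rho\langle\gamma\rangle\langle L^5\rangle/120$.

The first two give $M_-$. The third, with $(K+D)^{-1}\le K^{-1}$, gives $M_+$. This proves Eq. (12).

The loss is $\chi''=\int W(d\tau)/(\omega\tau+1/\omega\tau)$. Dropping either term of the denominator gives an upper bound, and the Cauchy-Schwarz inequality gives a lower one. At every frequency and temperature,

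$$
\frac{(1-P)^2}{\omega M_++M_-/\omega}\le\chi''\le\min\Big(\omega M_+,\frac{M_-}{\omega}\Big). \tag{13}
$$

*The peak height $H(\omega)=\sup_\rho\chi''$ satisfies*

$$
\liminf_{\omega\to0}H\ge\frac{\sqrt5}{6\sqrt\Theta},\qquad
\omega H(\omega)\uparrow M_*\equiv\sup_\rho M_-<\infty\quad(\omega\to\infty), \tag{14}
$$

*where $\Theta=\langle\gamma\rangle\langle\gamma^{-1}\rangle\langle L\rangle\langle L^5\rangle/\langle L^3\rangle^2$.*

Indeed, $q\le\min(1,6/N^2)$, $N^2q\to6$ and $|q'|\le\min(1/2,12/N^3)$. So $M_-$ is bounded, and as $\rho\to\infty$ we have $M_-\to0$ and $M_+M_-\to9\Theta/5$. Choosing $\rho$ so that $\omega^2=M_-/M_+$ in Eq. (13) gives the first statement. For the second, $\omega\chi''$ increases with $\omega$ to $M_-$, and a monotone limit commutes with a supremum.

At any fixed frequency, the sum rules also give $\chi\to1$ as $\rho\to0$ and $\chi\to0$ as $\rho\to\infty$. The total modulus change $g\mu_0/(1+g)$ is thus independent of frequency, as predicted in Ref. [4]. The peak height cannot be. For identical frozen impurities, with $C$ restored, $M_*\simeq2.51\,C/\gamma L$ for a single length and $M_*=3\kappa C/4\gamma$ for exponential lengths.

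**(3) Crossover temperature.** Define the crossover by $\chi'=1/2$, and the pinning temperature $T_P$ by $P=1/2$. As $\omega$ grows, $\chi'$ decreases strictly from $1$ to $P$.

*A crossover frequency $\omega_X(T)$ exists exactly when $T<T_P$. It is unique, and*

$$
\frac{1-P}{M_+\sqrt{1-2P}}\le\omega_X\le\frac{M_-}{1-2P}. \tag{15}
$$

The upper bound follows from $1/(1+y^2)\le1/(2y)$, which gives $\chi'\le P+M_-/(2\omega)$.

For the lower bound, let $c(y)=1-y/2$ for $y\le1$ and $c(y)=1/(1+y^2)$ for $y\ge1$. This function is convex, decreasing and at most $1/(1+y^2)$. Jensen's inequality on the part $\tau>0$ of $W$ gives

$$
\frac{1/2-P}{1-P}\ge c\Big(\frac{\omega_XM_+}{1-P}\Big).
$$

The left side is below $1/2$, so the second branch of $c$ applies. Solving for $\omega_X$ gives Eq. (15).

At low temperature Eq. (15) becomes $1\le\omega_XM_+\le9\Theta/5+o(1)$. The lower bound diverges as $T\to T_P$, and the upper bound stays bounded away from that point. Consequently

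$$
E_B/T_X=\ln(1/\omega)+O(1)\quad(\omega\to0),\qquad T_X\to T_P\quad(\omega\to\infty).
$$

A plot of $1/T_X$ against $\ln\omega$ thus passes from an Arrhenius slope to a horizontal asymptote. This bend has the same sense as the one that Ref. [4] fitted with a negative glass temperature. A spread of binding energies among segments is included in Eqs. (13) and (15) by averaging $P$ and $M_\pm$.

For an estimate, take the values of Ref. [8]: $L=96\ \mu$m, $C=2.2\times10^{-12}$ N, $E_B=0.67$ K, ³He concentration $x_3=3\times10^{-7}$, and $\rho\gamma=2.6\times10^{-9}e^{E_B/T}$ N s/m². Assume identical frozen impurities and $\rho_0=x_3/b$, with $b=3.7$ Å. Then $\gamma L/C\approx0.14$ ms, and $q(1.5)\approx1/2$ gives $T_P\approx0.23$ K. At 2 kHz, Eq. (15) places the crossover at fewer than ten impurities per segment. At 16 kHz, Eq. (14) gives $H\le0.18$, whereas uniform drag gives $0.49$.

The saturation found here occurs in linear response. It is distinct from the one observed in Ref. [7], which depends on amplitude and sets in at a critical dislocation speed.

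**(4) Master curves.** Return to frozen impurities, with $\Phi=\rho\Phi_1$ and $\Phi_1$ any nonzero function of the form (2). Call $\Psi$ a master curve if it decreases from $\Psi(0^+)=1$ to $\Psi(\infty)=0$. Define

$$
\Psi_\alpha(w)=\mathbb E\exp\Big(-w\int\ell^{\,\alpha}dy\Big),\qquad0\le\alpha\le1. \tag{16}
$$

The end point $\Psi_0=P$ is rigid pinning. The end point $\Psi_1$ is uniform drag, whose lowest mode is used in Ref. [8]. Assume that $a_p\neq0$ for $0\le\mathrm{Re}\,p\le1$. By Eq. (6), this holds for a single length and for exponential or log-normal lengths.

*(a) Exact collapse onto a master curve, $\chi(\rho,s)=\Psi(s\tau(\rho))$ for all $\rho,s>0$, holds if and only if $\Phi_1=c\lambda^\alpha$ with $0<\alpha\le1$. Then $\chi=\Psi_\alpha(c\rho s^\alpha)$.*

*(b) For some $\tau(\rho)$, $\chi(\rho,s/\tau)$ converges to a master curve as $\rho\to\infty$ if and only if $\Phi_1(\epsilon\lambda)/\Phi_1(\epsilon)\to\lambda^\alpha$ as $\epsilon\to0$, with $0<\alpha\le1$. With the choice $\rho\Phi_1(1/\tau)=1$, the limit is $\Psi_\alpha(s^\alpha)$.*

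The proof uses only that $\Phi_1$ is positive, nondecreasing and concave. These properties imply

$$
\min(1,\lambda)\le\Phi_1(s\lambda)/\Phi_1(s)\le1+\lambda. \tag{17}
$$

Sufficiency in (a) is immediate from Eq. (5). Sufficiency in (b) follows by dominated convergence from Eq. (17).

For necessity in (a), $\Psi(\infty)=0$ forces $\Phi_1$ to be unbounded and hence strictly increasing. Then $\Psi$ is continuous and strictly decreasing, so $\tau(\rho)$ is continuous and tends to zero with $\rho$. By Eq. (5),

$$
\frac{1-\Psi(s\tau(\rho))}{\rho}\to I(s)\equiv\mathbb E\int\Phi_1(s\ell)\,dy\qquad(\rho\to0).
$$

Equations (6) and (17) place $I/\Phi_1$ between two positive constants.

It follows that $[1-\Psi(st)]/[1-\Psi(t)]\to I(s)/I(1)$ as $t\to0$. Such a limit is multiplicative in $s$, and it is monotone, so $I(s)=I(1)s^\alpha$. Since $I$ is concave and unbounded, $0<\alpha\le1$.

The function $\psi(x)=e^{-\alpha x}\Phi_1(e^x)$ is therefore bounded, and $\mathbb E\int\ell^\alpha\psi(x+\ln\ell)\,dy$ is constant in $x$. This expression is a convolution with an integrable kernel whose Fourier transform $a_{\alpha+ik}$ never vanishes. Wiener's theorem [13] says that such a convolution is injective on bounded functions. So $\psi$ is constant, which proves (a).

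For necessity in (b), put $\Phi_\rho(\lambda)=\rho\Phi_1(\lambda/\tau(\rho))$. The values $\Phi_\rho(1)$ stay away from $0$ and $\infty$, since otherwise Eq. (17) would give $\Psi\equiv1$ or $\Psi\equiv0$. Every sequence $\rho\to\infty$ thus has a subsequence along which $\Phi_\rho$ converges to a concave function $\Phi_*$.

Fix $k>0$. Along this subsequence, $\chi(k\rho,s/\tau(\rho))$ tends to the susceptibility of $k\Phi_*$, which lies strictly between $0$ and $1$. The ratio $\tau(k\rho)/\tau(\rho)$ therefore cannot approach $0$ or $\infty$. If $t_k$ is a limit point of the ratio, the susceptibility of $k\Phi_*$ equals $\Psi(t_ks)$.

Thus $\Phi_*$ gives exact collapse, and $\Phi_*=c\lambda^\alpha$ by (a). The constants are fixed by $1-\Psi(s)\sim c\,a_\alpha s^\alpha$, so $\Phi_\rho\to c\lambda^\alpha$ along the whole family. For monotone $\Phi_1$, this is the standard criterion for the limit asserted in (b) [14].

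Functions of the form (4) are locally uniformly bounded off the negative $s$ axis. Vitali's theorem therefore extends the convergence in (b) to real frequencies.

For $B=0$, a finite density of impurities has bounded $\Phi_1$ and never gives exact collapse. A finite mean drag gives $\alpha=1$ in (b), which justifies the uniform-drag theory at low frequency. A tail $\Pi(\gamma,\infty)\propto\gamma^{-\alpha}$ with $\alpha<1$ gives the glassy curve $\Psi_\alpha\big((-i\omega\tau)^\alpha\big)$.

*For $0<\alpha<1$ and $\nu=1/(1+\alpha)$, the two wings of this curve are*

$$
\Psi_\alpha\simeq1-a_\alpha w\quad(w\to0),\qquad
\Psi_\alpha\simeq c_\alpha\frac{\langle L\rangle}{\langle L^3\rangle}\,w^{-2\nu}\quad(w\to\infty), \tag{18}
$$

$$
c_\alpha=24\,\nu^{3-4\nu}\,\Gamma(2\nu)^2\int_0^\infty\frac{{}_2F_1(\nu,2\nu;1;-t)^2}{1+t}\,dt. \tag{19}
$$

The first wing follows from Eq. (6). For the second, take $s=1$ and $\Phi=w\lambda^\alpha$. Brownian scaling gives $j(L;w)=w^{-3\nu}j(Lw^\nu;1)$. At $w=1$, the mean of $u$ at a point increases to a limit $U$ as both nodes recede. Hence $j(L;1)/L\le U$ and $j(L;1)/L\to U$. This gives Eq. (18) with $c_\alpha=12U$, where $U=\lim_{\kappa\to0}2\int AF\,d\lambda$.

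As $\kappa\downarrow0$, both $F$ and $A$ increase. The convexity argument used for uniqueness, applied to the positive part of the difference, bounds them by the bounded solutions of Eq. (7) at $\kappa=0$. They therefore converge to those solutions. In the variable $r=2\nu\lambda^{1/(2\nu)}$, these satisfy

$$
F=\frac{2}{\Gamma(\nu)}\Big(\frac r2\Big)^\nu K_\nu(r),\qquad
\Big(1-\partial_r^2-\frac1r\partial_r\Big)A=S\equiv\Big(\frac r{2\nu}\Big)^{2\nu-2}F .
$$

The Hankel transform of the source is [15]

$$
\hat S(k)=\int_0^\infty S\,J_0(kr)\,r\,dr=2\nu^{2-2\nu}\,\Gamma(2\nu)\,{}_2F_1(\nu,2\nu;1;-k^2).
$$

Parseval's identity gives $\int AF\,d\lambda=(2\nu)^{-1}\int_0^\infty\hat S^2\,k\,dk/(1+k^2)$, which is Eq. (19). Vitali's theorem, applied to $\chi(ts)/\chi(t)$ as $t\to\infty$, carries the result to real frequencies.

As a check, Eq. (19) gives $c_0=6$ and $c_1=12$. These agree with $q\simeq6/N^2$ for pinning and with $u\simeq1/(sB)$ for uniform drag.

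The loss thus grows as $\omega^\alpha$ and decays as $\omega^{-\beta}$, with

$$
\beta=\frac{2\alpha}{1+\alpha}, \tag{20}
$$

for every length distribution. The Cole-Cole form has $\beta=\alpha$, so it is exact for no $\alpha<1$. The Cole-Cole plot is skewed, and meets the real axis at the angles $\pi\alpha/2$ and $\pi\alpha/(1+\alpha)$. The underlying length scale $s^{-\alpha/(1+\alpha)}$ is known from random chains [16].

Finally, the glassy case bears on the proposed test for a phase transition. Let $\gamma=\gamma_0e^{E/T}$, with barriers $E$ exponentially distributed with mean $T_0$, as in the trap model [17]. Then $\alpha=\min(1,T/T_0)$, and the mean relaxation time $M_+\propto T/(T-T_0)$ diverges at $T_0$.

For any $T_1>0$ and all $T\ge T_1$, however, $\Phi$ is at most its value at $T_1$. Equations (4) and (5) then give

$$
1-\chi'(\omega;T)\le2\,[1-\chi(s=\omega;T_1)]\to0\qquad(\omega\to0).
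$$

So $T_X$ passes through $T_0$ and tends to zero. A crossover temperature that keeps falling does not exclude a divergent mean relaxation time at finite temperature.

In summary, we have derived the shear susceptibility of dislocations with discrete random impurities, where earlier treatments postulated it or obtained it in the pinning and continuum limits. The peak height falls as $1/\omega$ and $T_X$ saturates at $T_P$, for any rate of binding and unbinding. All master curves belong to one family, whose glassy members obey Eq. (20). These results hold for independent, overdamped segments in linear response. Equations (7), (8) and (16)–(20) also assume frozen impurities. We have not fitted data. The most direct test is a measurement of the peak height into the kilohertz range, at strains low enough that dislocations stay below their critical speed.

## References

[1] E. Kim and M. H. W. Chan, Science **305**, 1941 (2004).

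[2] J. Day and J. Beamish, Nature **450**, 853 (2007).

[3] J. Beamish and S. Balibar, Rev. Mod. Phys. **92**, 045002 (2020).

[4] J.-J. Su, M. J. Graf and A. V. Balatsky, *A glass anomaly in the shear modulus of solid ⁴He*, arXiv preprint (March 2010). Quoted values refer to this version.

[5] O. Syshchenko, J. Day and J. Beamish, arXiv:1002.2608.

[6] I. Iwasa, Phys. Rev. B **81**, 104527 (2010); E. S. H. Kang *et al.*, arXiv:1211.5593.

[7] A. Haziot *et al.*, *Critical dislocation speed in helium-4 crystals*, arXiv:1307.7686.

[8] A. D. Fefferman, F. Souris, A. Haziot, J. R. Beamish and S. Balibar, *Dislocation networks in helium-4 crystals*, arXiv:1310.3400.

[9] H. M. Simpson and A. Sosin, Phys. Rev. B **5**, 1382 (1972); T. Ö. Ogurtani, J. Phys. Colloques **42**, C5-235 (1981); K. Lücke and A. V. Granato, *ibid.*, C5-327.

[10] A. Granato and K. Lücke, J. Appl. Phys. **27**, 583 (1956).

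[11] L. Balents and P. Le Doussal, arXiv:cond-mat/0312338, Appendix D.

[12] H. L. Frisch and S. P. Lloyd, Phys. Rev. **120**, 1175 (1960); B. I. Halperin, Phys. Rev. **139**, A104 (1965); S. Kotani, Publ. RIMS **12**, 447 (1976); A. Grabsch, C. Texier and Y. Tourigny, arXiv:1310.6519.

[13] W. Rudin, *Functional Analysis*, 2nd ed., Chap. 9.

[14] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Sec. VIII.8.

[15] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, Eq. 6.576.3.

[16] S. Alexander, J. Bernasconi, W. R. Schneider and R. Orbach, Rev. Mod. Phys. **53**, 175 (1981); M. A. Lomholt, L. Lizana and T. Ambjörnsson, arXiv:1011.5582.

[17] J.-P. Bouchaud, J. Phys. I France **2**, 1705 (1992).
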